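\documentclass[prd,aps,nofootinbib,preprint,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tl}{\tilde\lambda}

\begin{document}

\title{Consistent Kaluza-Klein reductions to Bergmann-Wagoner
scalar-tensor gravity and the stability of their anti-de Sitter vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive necessary and sufficient conditions for a warped Kaluza-Klein
reduction of Einstein gravity to gravity with scalar fields to be
consistent, with no symmetry assumption on the internal space. On a closed
internal space, every such theory with a non-constant potential has a
Bergmann-Wagoner action with constant coupling $\omega$. For one scalar,
$\omega$ is rational, and the positive values that admit a
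curvature-induced potential are exactly $2,1,2/3,\dots,2/m,\dots$. For two
scalars, the potential belongs to one of three families, and one family
comes from reductions that are not singlet sectors of a $G$-structure. We
prove that every anti-de Sitter or Minkowski vacuum of these one-scalar and
bi-scalar theories is a global minimum of the potential.
\end{abstract}

\maketitle

\section{Introduction}

Scalar-tensor theories are widely used in cosmology, and extra dimensions
are a standard motivation for them. With one scalar, the general
two-derivative action is that of Bergmann and Wagoner~\cite{BW}, which
contains two free functions $\omega(\Phi)$ and $V(\Phi)$. It is natural to
ask which of these theories, and which of their multi-field versions, come
from higher-dimensional Einstein gravity in the strong sense that all their
solutions lift. A Kaluza-Klein (KK) reduction with this property is called
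consistent~\cite{DNPW}.

Bamba, Momeni and Myrzakulov~\cite{BMM} reduced Einstein gravity along
commuting static directions, obtained a bi-scalar Bergmann-Wagoner action,
and argued that anti-de Sitter (AdS) space is unstable in it. Consistent
reductions are also known on unimodular groups~\cite{SS} and on Einstein
spaces, where a single breathing mode requires the Einstein
condition~\cite{GDR}. The most general construction we know is that of
Cassani, Josse, Petrini and Waldram~\cite{CJPW} (see also~\cite{RST}): the
singlet sector of a $G$-structure with constant singlet intrinsic torsion
is consistent. These results start from a chosen internal structure, so they
do not say which theories are impossible.

In this paper we treat the converse problem. We let the internal metric and
the warp factor depend arbitrarily on the scalars and on the internal point,
and we find the exact conditions for a consistent reduction from $D=d+n$ to
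$d\ge3$ dimensions. For a closed internal manifold we show that either the
potential is constant, or the Jordan-frame action is
\begin{equation}
S=\int d^dx\sqrt{-\hat g}\,\Big[\Phi\hat R-\frac{\omega}{\Phi}(\partial\Phi)^2
-\Phi\,|\partial\psi|^2-w_0\Phi-\Phi^{-1-2\omega}u(\psi)\Big].
\label{J}
\end{equation}
Here $\omega=-1+1/N$ with a constant $N\in(0,n]$, the constant $w_0$ has the
sign of the cosmological constant $\Lambda$, and $\psi$ takes values in a
symmetric space of non-positive curvature. We then prove three statements.

\medskip\noindent
{\bf (A) One scalar}: Here $u$ is a constant. If $(w_0,u)\ne(0,0)$, then
$\omega$ lies in a finite set of rational numbers depending only on $n$. If
$w_0>0$ or $u<0$, then $N$ is an integer. If $u\neq0$ and $\omega>0$, then
$u>0$ and $\omega=2/m$ for a positive integer $m$. Every $m$ occurs.

\medskip\noindent
{\bf (B) Two scalars}: The function $u$ has one of the three forms
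(\ref{I}), (\ref{II}), (\ref{III}). Each type occurs. The third, a quadratic
polynomial, never comes from a singlet sector of a $G$-structure on the
internal manifold.

\medskip\noindent
{\bf (C) Stability}: If the scalar manifold has rank at most two, in
particular if there are at most two scalars, every AdS or Minkowski vacuum
is a global minimum of the Einstein-frame potential.

\medskip
The closest work in method is that of Alekseevsky and
Nikolayevsky~\cite{AN} on Einstein metrics $d\tau^2+\gamma\,e^{2\tau H}$.
They showed that $H$ has constant eigenvalues by isolating the $\tau^2$
terms of the curvature. Following Heber~\cite{Heber}, they also obtained
rationality, under non-degeneracy assumptions, by an orthogonal projection.
We use both ideas. In our problem the potential is unknown, and constancy of
the eigenvalues turns out to fail with two scalars. The values
$\Delta\equiv2\omega=4/m$ are familiar from supersymmetric domain
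walls~\cite{DW}. Statement (A) shows that no other positive values are
possible, without any use of supersymmetry.

We drop the overall gravitational constant and take all fields to be smooth.
Section II contains the consistency conditions and their local consequences.
In Sec.~III we derive Eq.~(\ref{J}), prove (A) and (B), and give examples.
Statement (C) is proved in Sec.~IV, and Sec.~V concludes.

\section{Reduction formalism}

\subsection{Formulation}

The $D$-dimensional equations are $R_{MN}=\rho\,g_{MN}$, with
$\rho=2\Lambda/(D-2)$. The candidate reduced theory is
\begin{equation}
S=\int d^dx\sqrt{-g}\,\big[R-G_{IJ}(\phi)\,\partial\phi^I\!\cdot\partial\phi^J-U(\phi)\big].
\end{equation}
Its target $(\M,G)$ is Riemannian. We take it to be simply connected and
geodesically convex, which can always be arranged by shrinking it. The field
equations are
\begin{equation}
R_{\mu\nu}=G_{IJ}\partial_\mu\phi^I\partial_\nu\phi^J+\frac{U g_{\mu\nu}}{d-2},
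\qquad
\Box\phi^I+\Gamma^I_{JK}\partial\phi^J\!\cdot\partial\phi^K=\tfrac12\nabla^IU .
\label{eom}
\end{equation}
Let $Y$ be a connected $n$-manifold. We consider the ansatz
\begin{equation}
ds_D^2=e^{2A(\phi,y)}g_{\mu\nu}dx^\mu dx^\nu+\gamma_{mn}(\phi,y)\,dy^mdy^n,
\label{ans}
\end{equation}
where $A$ and the positive definite metric $\gamma$ are arbitrary. The
reduction is \emph{consistent} if (\ref{ans}) solves the $D$-dimensional
equations for every local solution of (\ref{eom}).

The $p$-static metrics of Ref.~\cite{BMM} correspond to a torus with diagonal,
$y$-independent $\gamma$, for which the signs of the entries drop out of the
equations.\footnote{For one static direction, the metric of Ref.~\cite{BMM}
is unchanged under $h\to\Omega^2h$, $\Phi\to\Omega^{3-D}\Phi$, so one of its
two scalars is a Weyl gauge mode. We count only physical scalars.}

\subsection{Equations of motion}

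Define $P_I=\frac12\gamma^{-1}\partial_I\gamma$, $A_I=\partial_IA$ and
$s=(d-2)A+\ln\sqrt{\det\gamma}$. We write $P_X=X^IP_I$, $A_X=X^IA_I$ and
$P_\mu=P_I\partial_\mu\phi^I$. With $\mathcal D$ the Levi-Civita connection
of $\gamma$, put
\begin{equation}
\mathcal R=\Ric_\gamma-d\,e^{-A}\mathcal D^2e^{A},\qquad
\mathcal S=-\Delta_\gamma A-d\,|\mathcal DA|^2 ,
\end{equation}
where $\mathcal R$ is regarded as an endomorphism. These are the internal and
external Ricci curvatures of (\ref{ans}) for constant $\phi$ and flat $g$.
In general,
\begin{align}
R^{(D)}_{\mu\nu}&=R_{\mu\nu}-\nabla_\mu\nabla_\nu s+2\partial_{(\mu}A\,\partial_{\nu)}s
-\tr P_\mu P_\nu-(d-2)\partial_\mu A\,\partial_\nu A\nonumber\\
&\quad-\big(\Box A+\partial A\cdot\partial s-e^{2A}\mathcal S\big)g_{\mu\nu},
\label{R1}\\
R^{(D)m}{}_n&=\big[\mathcal R-e^{-2A}(\nabla^\mu P_\mu+\partial^\mu s\,P_\mu)\big]^m{}_n,
\label{R2}\\
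R^{(D)}_{\mu m}&=\mathcal D_n(P_\mu)^n{}_m-\partial_m\tr P_\mu-(d-1)\partial_m\partial_\mu A
+(d-2)(P_\mu)^n{}_m\partial_nA+\tr P_\mu\,\partial_mA .
\label{R3}
\end{align}

\noindent
{\bf Consistency conditions}: The reduction is consistent if and only if
\begin{align}
&d\mu\equiv e^{(d-2)A}d\mathrm{vol}_\gamma\ \text{ is independent of }\phi,
\quad\text{i.e.}\quad \tr P_I=-(d-2)A_I,\label{C1}\\
&G_{IJ}=\tr P_IP_J+(d-2)A_IA_J,\label{C2}\\
&\nabla_{(I}P_{J)}=0,\label{C3}\\
&\operatorname{div}_\gamma\big[e^{(d-2)A}(P_I-A_I)\big]=0,\label{C4}\\
&e^{2A}(\mathcal R-\rho)=\tfrac12P_{\nabla U},\label{C5}\\
&e^{2A}(\mathcal S-\rho)=\tfrac12A_{\nabla U}-\frac{U}{d-2}.\label{C6}
\end{align}

To prove necessity, we use Friedmann solutions of (\ref{eom}) with proper
time $\tau$. At one instant $\phi$, $\dot\phi$ and the Hubble rate
$\mathcal H$ can be chosen freely, since the Friedmann constraint only fixes
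the spatial curvature. Contract (\ref{R1}) twice with a null vector
$\partial_\tau+v$. The result must vanish. After (\ref{eom}) is used, its only
term containing $\mathcal H$ is $d\,\mathcal H\dot s$, which comes from
$-(\ddot s-\mathcal H\dot s)$. This gives (\ref{C1}), and the remainder gives
(\ref{C2}). On any solution,
\begin{equation}
\nabla^\mu P_\mu=\tfrac12P_{\nabla U}+\nabla_{(I}P_{J)}\,\partial\phi^I\!\cdot\partial\phi^J ,
\end{equation}
so (\ref{R2}) splits into (\ref{C3}) and (\ref{C5}). The trace of (\ref{C3})
gives $\nabla_I\nabla_JA=0$, and hence $\Box A=\frac12A_{\nabla U}$. Now
(\ref{R1}) reduces to (\ref{C6}), and (\ref{R3}) reduces to (\ref{C4}). The
same substitutions prove sufficiency.

Adding the trace of (\ref{C5}) to $d-2$ times (\ref{C6}), we find
\begin{equation}
U=e^{2A}\big[2\Lambda-\tr\mathcal R-(d-2)\mathcal S\big].
\label{Utr}
\end{equation}

\subsection{Local features of the reduced theories}

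\noindent
{\bf The scalar manifold}: The inner products on $T_yY$ form the symmetric
space $GL(n)/O(n)$, with invariant metric $\tr P^2+(\tr P)^2/(d-2)$ and
geodesics $\gamma_0e^{2\tau P}$. Conditions (\ref{C1})--(\ref{C3}) say that
$\phi\mapsto\gamma(\phi,y)$ is isometric and totally geodesic for every $y$.
Therefore $\M$ is a convex domain in a symmetric space of non-positive
curvature, and the $P_X(y)$ form a Lie triple system~\cite{Helgason}.

Fix $o\in\M$, with data $A_0,\gamma_0$, and a maximal flat $\exp\fa$ through
$o$. The dimension of $\fa$ is the rank of $\M$, and every geodesic lies in a
maximal flat. The $P_X$ with $X\in\fa$ commute. On a dense open set
$Y_0\subset Y$ they have smooth local $\gamma_0$-orthonormal eigenframes
$e_i$, with smooth \emph{weights} $\lambda_i(y)\in\fa^*$. At the point
$\exp X$,
\begin{equation}
\gamma=\gamma_0e^{2P_X},\qquad A=A_0+a(X),\qquad
a=-\frac{1}{d-2}\sum_i\lambda_i .
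\end{equation}
We put $\kappa_i=\lambda_i-a$ and usually omit the argument $X$. We identify
$\fa$ with $\fa^*$ by the metric $G=\langle\cdot,\cdot\rangle$.

For generic $X\in\fa$, the self-adjoint map $(\operatorname{ad}P_X)^2$
preserves the triple system and has kernel $P_\fa$ on it. Hence, at any point
of the flat, $P_Z$ is a commutator with $P_X$ whenever $Z$ is normal to the
flat. Such a $P_Z$ has zero diagonal in the frame $e_i$. In (\ref{C6}) and in
the diagonal entries of (\ref{C5}), we may thus take $\nabla U$ to be the
gradient along the flat.

\medskip\noindent
{\bf Curvature along a flat}: In any orthonormal frame with
$[\bar e_p,\bar e_q]=\sum_rc_{pq}^r\bar e_r$ and $c_p=\sum_rc_{pr}^r$,
\begin{equation}
\Ric_{qq}=\sum_{p,r}\Big[\tfrac14(c_{pr}^q)^2-\tfrac12(c_{qp}^r)^2
-\tfrac12c_{qp}^rc_{qr}^p\Big]+\sum_p(\bar e_p-c_p)c_{pq}^q+\bar e_qc_q .
\end{equation}
We apply this to $e^{2A}\delta_d+\gamma$ on $T^d\times Y$, for which
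$\Ric_{qq}$ is $\mathcal R_{qq}$ or $\mathcal S$. The indices $p,q,r$ take
all $D$ values, while $i,j,k$ are internal. For external $p$ we set
$e_p=e^{-A_0}\partial_p$ and $\lambda_p=a$. If $C_{pq}^r$ are the structure
functions of the $e_p$, those of $\bar e_p=e^{-\lambda_p}e_p$ are
\begin{equation}
c_{pq}^r=e^{\lambda_r-\lambda_p-\lambda_q}
\big(C_{pq}^r-\delta_q^r\,e_p\lambda_q+\delta_p^r\,e_q\lambda_p\big).
\end{equation}
It follows that
\begin{equation}
\Ric_{qq}={\sum_{i,j}}'\Big[\tfrac14(C_{ij}^q)^2e^{2(\lambda_q-\lambda_i-\lambda_j)}
-\tfrac12(C_{qi}^j)^2e^{2(\lambda_j-\lambda_q-\lambda_i)}\Big]
+\sum_ie^{-2\lambda_i}B_{qi}.
\label{Ric}
\end{equation}
The primed sum requires three distinct internal indices. Each $B_{qi}$ is a
polynomial of degree at most two in $X$, and it has degree zero if the weights
do not depend on $y$.

To find its quadratic part, let a dot denote $e_i$. The $D$ weights add up to
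$2a$. So the terms of $e^{\lambda_i}c_{iq}^q$ ($q\ne i$) and
$e^{\lambda_i}c_i$ linear in $X$ are $-\dot\lambda_q$ and
$\dot\lambda_i-2\dot a$. The quadratic part of $B_{qi}$ is then
$\dot\lambda_i\dot\lambda_q-(2\dot a-\dot\lambda_i)\dot\lambda_q$ for
$q\ne i$, and
$-\sum_{p\ne i}\dot\lambda_p^2+\dot\lambda_i(2\dot a-\dot\lambda_i)$ for
$q=i$. Both are summarized by
\begin{equation}
B^{(2)}_{qi}=2(e_i\kappa_i)(e_i\lambda_q)-\delta_{qi}Q_i,\qquad
Q_i=\sum_k(e_i\lambda_k)^2+(d-2)(e_ia)^2+2(e_i\kappa_i)^2 .
\end{equation}
Substitution into (\ref{Utr}) gives, at every $y\in Y_0$,
\begin{equation}
e^{-2A_0}U=2\Lambda e^{2a}+\tfrac14{\sum_{i,j,k}}'(C_{ij}^k)^2
e^{2(a+\lambda_k-\lambda_i-\lambda_j)}
+\sum_ie^{-2\kappa_i}\big(Q_i+\text{affine in }X\big).
\label{U}
\end{equation}
Monomials times distinct exponentials are linearly independent, so we may
compare coefficients in such identities.

\medskip\noindent
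{\bf Rigid and twisted flats}: We call the flat \emph{rigid} if all $Q_i$
vanish on $Y_0$. The characteristic polynomials of the $P_X$ are then constant
on $Y$, and $TY$ is a sum of smooth weight bundles. By (\ref{U}), $U$ is a
finite sum of pure exponentials. Singlet sectors of $G$-structures are rigid,
because their $P_I$ have constant components in adapted frames.

Otherwise we call the flat \emph{twisted}. The non-negative forms $Q_i$ cannot
cancel, so $U$ contains a term $K_\kappa(X)e^{-2\kappa(X)}$ with a non-zero
quadratic form $K_\kappa\ge0$. Since $U$ does not depend on $y$, these
$\kappa$ form a fixed finite set, and
$K_\kappa=e^{2A_0}\sum_{\kappa_i=\kappa}Q_i$ at every $y\in Y_0$.

Where $Q_i\ne0$, the weight $\kappa_i$ lies in this finite set and is locally
constant. Where $Q_i=0$, we have $e_i\kappa_i=0$ by definition. Thus
$B^{(2)}_{qi}=-\delta_{qi}Q_i$ everywhere. The quadratic coefficients of
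$e^{-2\kappa}$ in (\ref{C6}) and (\ref{C5}) now give
\begin{equation}
\langle\kappa,a\rangle=-\frac1{d-2},\qquad
\langle\kappa,\lambda_j\rangle=0\quad\text{if }\kappa_j\neq\kappa .
\end{equation}
Hence $P_\kappa$ has trace one and is a multiple of the projection
$\Pi_\kappa$ onto the span of the $e_i$ with $\kappa_i=\kappa$. The rank
$n_\kappa$ of this projection is constant, since
$|\kappa|^2=1/n_\kappa+1/(d-2)$. The eigenvalues of $P_\kappa$ are therefore
constant, and
\begin{equation}
P_\kappa=\Pi_\kappa/n_\kappa,\qquad K_\kappa(\kappa)=0 .
\label{tw}
\end{equation}
If $\dim\fa=1$, this contradicts $K_\kappa\ne0$. We conclude that
\emph{every reduction of rank one is rigid}. No compactness of $Y$ has been
used so far.

\section{Reductions on closed manifolds}

\subsection{General description}

From now on $Y$ is closed and $d\mu$ is normalized to unit mass.

\medskip\noindent
{\bf Bergmann-Wagoner form}: The function $\bar a=\int(A-A_0)\,d\mu$ has a
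parallel gradient on $\M$, because $\nabla_I\nabla_JA=0$. Since
$e^{2A}\mathcal S\,d\mu$ is a total divergence, the integral of (\ref{C6}) is
\begin{equation}
\rho\int e^{2A}d\mu=\frac{U}{d-2}-\frac12\langle\nabla\bar a,\nabla U\rangle .
\label{scal}
\end{equation}
Suppose $\rho\neq0$. A parallel field is tangent to every maximal flat. By
(\ref{U}), along a geodesic $\exp\tau X$ the right side is therefore
annihilated by $f(\partial_\tau)$ for some real polynomial $f\ne0$. Applying
$f(\partial_\tau)^2$ to the left side gives
$\int f(2a(X))^2e^{2A_0}d\mu=0$. So $a(X)$ takes finitely many values on $Y$
and is constant, that is, $A=A_0+\bar a$. For every $\rho$, the left side of
(\ref{scal}) is thus $\rho'e^{2\bar a}$, where $\rho'=\rho\int e^{2A_0}d\mu$.

If $\nabla\bar a=0$, it follows that $U$ is constant. We now assume
$\nabla\bar a\neq0$. By (\ref{C1}), (\ref{C2}) and the Cauchy-Schwarz
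inequality, $|\nabla A|^2\le n/[(d-2)(n+d-2)]$. We can therefore define
$N\in(0,n]$ and a parallel field $\xi$ by
\begin{equation}
|\nabla\bar a|^2=\frac{N}{(d-2)(N+d-2)},\qquad \xi=-(N+d-2)\nabla\bar a .
\end{equation}
This field splits $\M\subset\mathbb R\times\M'$, with coordinates $(t,\psi)$
in which
\begin{equation}
\xi=\partial_t,\qquad \bar a=-\frac{Nt}{d-2},\qquad |\xi|^2=N+\frac{N^2}{d-2}.
\label{xi}
\end{equation}
Equation (\ref{scal}) is now a linear differential equation in $t$, with
solution
\begin{equation}
U=e^{2\bar a}\big[w_0+e^{-2t}u(\psi)\big],\qquad w_0=(N+d-2)\rho' .
\label{Ugen}
\end{equation}
Setting $\Phi=e^{Nt}$ and $\hat g=e^{2\bar a}g$, we obtain the action
(\ref{J}), with $\omega=|\xi|^2/N^2-(d-1)/(d-2)=-1+1/N$.

\medskip\noindent
{\bf Signs in the potential}: On a rigid flat $a=\bar a$, and we write
$U=e^{2a}\sum_\alpha w_\alpha e^{-2\alpha}$ with $\alpha\in\fa^*$. Call
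$z\in\mathbb R^n$ \emph{adapted} if $z_i=z_j$ whenever $\lambda_i=\lambda_j$.
For adapted $\sigma$, rescale $\gamma_0$ by $e^{2\sigma_i}$ on the weight
bundles to get $\gamma_\sigma$. Let $F(\sigma)$ be the integral of the scalar
curvature of $e^{2A_0}\delta_d+\gamma_\sigma$ against $e^{2A_0}d\mu$. The
computation leading to (\ref{Ric}) gives
\begin{equation}
F=\sum_ib_ie^{-2\sigma_i}-\sum_{i,j,k}c_{ijk}\,e^{2(\sigma_k-\sigma_i-\sigma_j)},
\qquad c_{ijk}\ge0,
\end{equation}
just as for homogeneous spaces~\cite{WZ}.

For each $\sigma$, the measure is a constant multiple of the Riemannian one.
The first variation of the scalar curvature thus gives
$dF(z)=-2\sum_ir_iz_i$ for adapted $z$. Here $r_i$ is the integral against
$e^{2A_0}d\mu$ of the mean diagonal entry of $\mathcal R$ on the weight bundle
of $e_i$. Set $\sigma_i=\lambda_i(X)$, expand
$r_i=\sum_\alpha r_i^\alpha e^{-2\alpha}$, and put $\tl_i=\lambda_i-\alpha$.
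Then
\begin{equation}
\sum_ir_i^\alpha z_i=\sum_{\tl_i=0}b_iz_i
+\sum_{\tl_k=\tl_i+\tl_j}c_{ijk}(z_k-z_i-z_j).
\label{key}
\end{equation}
On the other hand, the integrals of (\ref{C5}) and (\ref{Utr}) give
\begin{equation}
r_i^\alpha=\rho'\delta_{\alpha0}+w_\alpha\langle a-\alpha,\lambda_i\rangle,
\qquad\text{and}\qquad \sum_ir_i^\alpha=-w_\alpha\ \text{ if }\alpha\ne0 .
\label{r}
\end{equation}

In particular $r_i^\alpha=x+\ell(\tl_i)$, with a number $x$ and a linear
function $\ell$. The choice $z_i=\ell(\tl_i)$ makes the right side of
(\ref{key}) vanish. Hence
\begin{equation}
\sum_i(r_i^\alpha)^2=x\sum_ir_i^\alpha,\qquad
\sum_{\tl_i\ne0}(r_i^\alpha)^2=x\sum_{\tl_i\ne0}r_i^\alpha .
\label{sq}
\end{equation}
Next take $z_i=1$ for $\tl_i\neq0$ and $z_i=0$ otherwise. Then
$z_k\le z_i+z_j$ in (\ref{key}), so $\sum_{\tl_i\ne0}r_i^\alpha\le0$.
Consequently,
\begin{equation}
x>0\quad\Longrightarrow\quad r_i^\alpha=0\ \text{ whenever }\lambda_i\ne\alpha .
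\label{x}
\end{equation}
If $\alpha\ne0$ and $w_\alpha<0$, then $x>0$ by (\ref{r}) and (\ref{sq}). We
arrive at the following rule.

\medskip\noindent
{\bf Sign rule}: \emph{If $\alpha\ne0$ and $w_\alpha<0$, then $\alpha$ is a
weight, and the projection onto its weight bundle equals $P_Z$ for a non-zero
multiple $Z$ of $a-\alpha$.}

\subsection{Theories with one scalar}

The reduction is rigid, and $u$ is a constant. Let $h_i$ be the eigenvalues
of $H=P_\xi$. We label the exponents by $\alpha(\xi)\in\{0,1\}$. Equations
(\ref{C1}), (\ref{C2}), (\ref{xi}) and (\ref{r}) give
\begin{equation}
\sum_ih_i=\sum_ih_i^2=N,\qquad r_i^0=\rho'(1-h_i),\qquad r_i^1=-\frac uN\,h_i .
\end{equation}
If $w_0>0$ or $u<0$, then (\ref{x}) shows that each $h_i$ is $0$ or $1$, so
$N$ is an integer.

\medskip\noindent
{\bf Rationality}: Choose $\alpha$ with $w_\alpha\neq0$. Let $L$ be the space
of adapted $z$ such that $z_k=z_i+z_j$ whenever $\tl_k=\tl_i+\tl_j$, the
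indices being allowed to coincide. In particular $z_i=0$ if $\tl_i=0$. Then
$\tl\in L$, and $r^\alpha\perp L$ by (\ref{key}). Hence the orthogonal
projection of $(1,\dots,1)$ onto $L$ is $(h_i)$ for $\alpha=0$, and $(1-h_i)$
for $\alpha=1$. For given $n$ there are finitely many possible $L$, all
defined over $\mathbb Q$. So $N$ lies in a finite set of rational numbers.

\medskip\noindent
{\bf Quantization of positive $\omega$}: Let $u\ne0$ and $\omega>0$. Then
$N<1$, so no $h_i$ equals $1$. At a point of $Y$, let $\hat C$ consist of the
components $C_{ij}^k$ with $h_k-h_i-h_j=-1$. These have $h_k\ne h_i,h_j$.
Therefore $\hat C$ transforms as a tensor under changes of eigenframe, and it
is a traceless element of $\Lambda^2(\mathbb R^n)^*\otimes\mathbb R^n$. Its
moment map~\cite{Lauret} is
\begin{equation}
M_{kl}=\sum_{i,j}\big(\tfrac14\hat C_{ij}^k\hat C_{ij}^l
-\tfrac12\hat C_{ki}^j\hat C_{li}^j\big),\qquad
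4\tr(MT)=\langle T\cdot\hat C,\hat C\rangle\quad(T\in\mathfrak{gl}_n),
\end{equation}
and $M$ commutes with $H$. By (\ref{Ric}), $M_{kk}$ is the coefficient of
$e^{-2t}$ in $\mathcal R_{kk}$. Since (\ref{C5}) holds in every eigenframe,
$M=-e^{-2A_0}uH/N$. The trace gives $|\hat C|^2=4e^{-2A_0}u$. Thus $u>0$ and
$\hat C\ne0$.

We now place $\hat C$ in the Kac-Moody algebra $\mathfrak g=AE_n$, known in
gravity from cosmological billiards~\cite{DHN}. Note that $n\ge3$, because
$\hat C\neq0$. On the weights $v=\sum v_i\varepsilon_i$ of $\mathfrak{gl}_n$,
use the Lorentzian form
\begin{equation}
(v,v)=\sum_iv_i^2-\Big(\sum_iv_i\Big)^2=-2\sum_{i<j}v_iv_j .
\label{even}
\end{equation}
The Gram matrix of $\varepsilon_i-\varepsilon_{i+1}$ ($i<n$) and
$\varepsilon_n-\varepsilon_1-\varepsilon_2$ is the Cartan matrix of
$\mathfrak g$. We use the invariant form extending (\ref{even}), and the
Chevalley anti-involution $\dagger$~\cite{Kac}.

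Grade $\mathfrak g$ by the level $-\sum v_i$. Level zero is $\mathfrak{gl}_n$.
Level one is the irreducible module of lowest weight
$\varepsilon_n-\varepsilon_1-\varepsilon_2$, which is the traceless part of
$\Lambda^2(\mathbb R^n)^*\otimes\mathbb R^n$. By irreducibility, the form
$(\,\cdot\,,\,\cdot^{\dagger})$ on it is a positive multiple of the Euclidean
one. So $\hat C$ defines an element $E$ of level one, and
$([E,E^\dagger],T)=([T,E],E^\dagger)$ is a positive multiple of $\tr(MT)$.
Hence $[E,E^\dagger]$ is a positive multiple of the Cartan element
$\beta=-\sum_ih_i\varepsilon_i/N$.

For each root $\delta=\varepsilon_k-\varepsilon_i-\varepsilon_j$ occurring
in $E$,
\begin{equation}
(\beta,\delta)=(\beta,\beta)=\frac1N-1=\omega>0 .
\end{equation}
After rescaling $E$, the elements $E$, $2\beta/\omega$, $E^\dagger$ thus form
an $\mathfrak{sl}_2$-triple. Each $\delta-\beta$ is orthogonal to $\beta$ and
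has level zero, where (\ref{even}) is Euclidean. So the span $W$ of these
roots is positive definite.

The roots of $\mathfrak g$ in $W$ have positive norm. They are therefore real,
of norm two, and finite in number. Together with $W$, their root spaces form a
finite-dimensional $\dagger$-stable subalgebra that contains the triple. The
form $(\,\cdot\,,\,\cdot^{\dagger})$ is positive on it and its centre is zero,
so it is semisimple. The element $2\beta/\omega$ has integer eigenvalues in
every finite-dimensional representation of this subalgebra. It therefore lies
in the coroot lattice, which is contained in $\mathbb Z^n$. By (\ref{even}),
its norm $4/\omega$ is an even integer $2m$. This is the integrality of the
Dynkin index~\cite{Dynkin}, and it gives
\begin{equation}
\omega=\frac2m,\qquad m=1,2,\dots .
\end{equation}
With Example (ii) below, this proves (A).

By (\ref{Ugen}), a one-scalar potential has at most two exponential terms.
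For instance, $R+R^2$ gravity, with $U\propto(1-e^{-c\phi})^2$, is not a
consistent reduction of the form (\ref{ans}) on any closed manifold.

\subsection{Theories with two scalars}

More generally, let $\M$ have rank two. Let $\psi$ be the arc length along a
geodesic of $\M'$, with unit tangent $X$. Then $\xi$ and $X$ span a maximal
flat. For two scalars this flat is the whole scalar manifold. There are three
cases.

\medskip\noindent
{\bf Case (i) Rigid, with no negative exponential in $u$}: Here
\begin{equation}
u=\text{const}+\sum_lv_l\,e^{\beta_l\psi},\qquad v_l>0,
\label{I}
\end{equation}
with finitely many terms.

\medskip\noindent
{\bf Case (ii) Rigid, with a negative exponential in $u$}: All exponents
$\alpha$ that contribute to $u$ have $\alpha(\xi)=1$. Suppose that
$w_\beta<0$ and $\beta(X)\ne0$. The sign rule gives a vector
$Z=\theta\xi+\eta X$ for which $P_Z$ is a projection, of rank $n_1$ say. We
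have $\eta\ne0$, since $Z$ is a multiple of $a-\beta$ and $a(X)=0$. Evaluating
(\ref{C1}) and (\ref{C2}) on $Z$, we find $\theta=n_1/N$ and
$\eta^2=n_1(1-n_1/N)$.

By (\ref{U}), each exponent in $u$ is of the form $\lambda_i$ or
$\lambda_i+\lambda_j-\lambda_k$. Hence
$\alpha(Z)=\theta+\eta\,\alpha(X)$ lies in $\{-1,0,1,2\}$. If $w_\alpha<0$,
then $\alpha$ is a weight, and $\alpha(Z)\in\{0,1\}$. Therefore
\begin{equation}
u=\sum_{l=-1}^{2}v_l\exp\Big[-\frac{2}{\eta}\Big(l-\frac{n_1}{N}\Big)\psi\Big],
\qquad v_{-1}\ge0,\quad v_2\ge0,\quad 0<n_1<N .
\label{II}
\end{equation}

\medskip\noindent
{\bf Case (iii) Twisted}: Take $\kappa$ as in (\ref{tw}). By (\ref{Ugen}),
$K_\kappa(\xi)=0$. A non-zero, non-negative quadratic form on a plane has at
most one null line, so $\kappa$ is parallel to $\xi$. Then $\tr P_\xi$ is
independent of $y$, and (\ref{xi}) gives $\tr P_\xi=\tr P_\xi^2=N$. Thus
$P_\xi=\Pi_\kappa$ and $N=n_\kappa$.

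Let $J$ be the set of indices with $\kappa_i=\kappa$, and put
$\nu_j=\lambda_j(X)$. For $i\in J$ we have $\nu_i=a(X)$. By (\ref{U}), $u$ is
a quadratic polynomial plus multiples of $e^{2(\nu_k-\nu_j)\psi}$, the latter
coming from $C_{ij}^k$ with $i\in J$ and $j,k\notin J$.

Suppose that a term $v\,e^{2\beta\psi}$ with $v\beta\ne0$ is present. For
$j\notin J$, its coefficient in the $jj$ entry of (\ref{C5}) is, by
(\ref{Ric}),
\begin{equation}
v\beta\,\nu_j=\sum_{k\notin J}(f_{kj}-f_{jk}),\qquad
f_{jk}=\begin{cases}\frac12e^{2A_0}\sum_{i\in J}(C_{ij}^k)^2,&\nu_k-\nu_j=\beta,\\
0,&\text{otherwise.}\end{cases}
\end{equation}
Sum over all $j\notin J$ with $\nu_j$ in a fixed class modulo $\beta$. The
right side cancels, so these $\nu_j$ add up to zero. It follows that
$n!\,\nu_j\in\beta\mathbb Z$, and each $\nu_j$ with $j\notin J$ is locally
constant. So is $a(X)$, because $(N+d-2)\,a(X)=-\sum_{j\notin J}\nu_j$. The
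flat would then be rigid, a contradiction. We conclude that
\begin{equation}
u=v_0+v_2(\psi-\psi_0)^2,\qquad v_2>0,\qquad N\in\mathbb N .
\label{III}
\end{equation}
This is not a sum of exponentials, so no rigid reduction produces it. With
the examples below, this proves (B).

\subsection{Concrete examples}

\noindent
{\bf Example (i) Einstein spaces and circle bundles}: The breathing mode of a
closed Einstein manifold has $N=n$, with $u$ equal to minus the scalar
curvature~\cite{GDR}. The two breathing modes of a product of two closed
hyperbolic manifolds give Case (i), with an AdS vacuum if $\Lambda<0$. The
breathing and squashing modes of a Sasaki-Einstein manifold~\cite{CJPW} give
Case (ii).

\medskip\noindent
{\bf Example (ii) Heisenberg nilmanifolds}: These are Scherk-Schwarz
reductions~\cite{SS,DW}. Take $\Lambda=0$, $A=\bar a$ and
\begin{equation}
\gamma=e^{\frac{2t}{m+2}}\sum_{l=1}^m(dp_l^2+dq_l^2)
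+e^{-\frac{2mt}{m+2}}\Big(dz+\sum_lp_l\,dq_l\Big)^2 .
\end{equation}
Then $H=\operatorname{diag}(1,\dots,1,-m)/(m+2)$, $N=m/(m+2)$ and
$\Ric_\gamma=-\frac12(m+2)e^{-2t}H$. Conditions (\ref{C1})--(\ref{C6}) hold
with $u=m/2$, where (\ref{C4}) follows from the contracted Bianchi identity.
This realizes $\omega=2/m$.

\medskip\noindent
{\bf Example (iii) Twisted reductions}: Let $\Lambda=0$, let $N\ge1$ be an
integer, and put $d'=d+N$. Choose linear forms $\ell_1,\dots,\ell_{N+1}$ on
$\mathbb R^{N+1}$ such that
\begin{equation}
\sum_j\ell_j(\chi)^2+(d'-2)\,b(\chi)^2=|\chi|^2,\qquad
b\equiv-\frac{1}{d'-2}\sum_j\ell_j .
\end{equation}
By (\ref{R1})--(\ref{R3}), the metric
$e^{2b(\chi)}g'+\sum_je^{2\ell_j(\chi)}dz_j^2$ is Ricci-flat whenever the
$d'$-dimensional fields satisfy $\Ric(g')=d\chi\cdot d\chi$ and
$\Box'\chi=0$. Let $y$ range over the unit sphere
$S^N\subset\mathbb R^{N+1}$, and set
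\begin{equation}
g'=e^{2\bar a}g+e^{2t}g_{S^N},\qquad\chi=\psi(x)\,y,\qquad
u=N\psi^2-N(N-1).
\end{equation}
The scalar equations (\ref{eom}) read $\Box t=-U/N$ and
$\Box\psi=Ne^{2\bar a-2t}\psi$. The second is $\Box'\chi=0$, because
$\Delta y=-Ny$. The first, with the Einstein equation in (\ref{eom}) and
(\ref{R1})--(\ref{R3}), gives
$\Ric(g')=d\psi^2+\psi^2g_{S^N}=d\chi\cdot d\chi$. Hence
\begin{equation}
ds^2=e^{2\psi\,b(y)}\big(e^{-\frac{2Nt}{d-2}}g+e^{2t}g_{S^N}\big)
+\sum_{j=1}^{N+1}e^{2\psi\,\ell_j(y)}dz_j^2
\end{equation}
is a consistent reduction on $S^N\times T^{N+1}$. It realizes Case (iii) for
every $N$, and its warp factor does not separate into functions of $\phi$ and
of $y$. For $N=1$ it is a bi-scalar truncation on the flat three-torus that
keeps a massive KK mode.

The construction uses the $O(N+1)$ symmetry of the intermediate theory.
Related devices are the integer twists of Ref.~\cite{DH} and the scalar
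multiplets used in spherical collapse~\cite{OVCU}.

\section{Perturbations of $AdS_d$}

In Ref.~\cite{BMM}, the instability of $AdS_D$ was inferred from the growth
of perturbations towards the conformal boundary. Growth in a spatial direction
does not decide stability, and pure AdS is linearly stable with the standard
boundary conditions~\cite{IW}. For a reduced theory, the remaining question is
whether its own AdS vacua have scalars below the Breitenlohner-Freedman
bound~\cite{BF}.

A vacuum is a critical point of $U$. We take it as the base point $o$ and mark
values there with an asterisk. If $U$ is constant, there is nothing to prove.
Otherwise put $k=(N+d-2)/N>1$. By (\ref{Ugen}), the vacuum conditions are
\begin{equation}
du_*=0,\qquad w_0=-k\,u_*,\qquad\text{so that}\qquad U_*=(1-k)\,u_* .
\end{equation}
For an AdS or Minkowski vacuum, $U_*\le0$ and hence $u_*\ge0$.

Let $\M$ have rank at most two. We claim that $u\ge u_*$ along every geodesic
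of $\M'$ through the vacuum. In rank one, $u$ is constant. In Cases (i) and
(iii), $u$ is convex, so its critical point is a minimum.

In Case (ii) we use Laguerre's form of Descartes' rule~\cite{PS}. It states
that a non-zero real exponential sum has at most as many real zeros, counted
with multiplicity, as there are sign changes in its coefficients ordered by
exponent. Since $0<n_1/N<1$, the ordered coefficients of $u-u_*$ are
\begin{equation}
(v_{-1},\ v_0,\ -u_*,\ v_1,\ v_2).
\end{equation}
The outer entries are non-negative and the middle one is non-positive. The
pattern $(-,+,-)$ therefore cannot occur as a subsequence. So there are at
most two sign changes, and two occur only in the order $(+,-,+)$. Unless it
vanishes identically, $u-u_*$ has a zero of order at least two at the vacuum.
It then has no other zero and is positive at infinity. This proves the claim.

With $\zeta=e^{2\bar a}$ we have $e^{2\bar a-2t}=\zeta^k$, and so
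\begin{equation}
U\ \ge\ u_*\,(\zeta^k-k\zeta)\ \ge\ (1-k)\,u_*=U_*
\end{equation}
everywhere on $\M$. This proves (C).

At a critical point, the metric and scalar perturbations decouple at linear
order. The former obey the linearized vacuum equations, and the latter obey
\begin{equation}
\Box\,\delta\phi^I=\tfrac12(\nabla^I\nabla_JU)_*\,\delta\phi^J .
\end{equation}
By (C), all squared masses are non-negative. With Dirichlet boundary
conditions the conserved scalar energy is positive, and the AdS vacuum is
linearly stable in the reduced theory. Beyond linear order, $U\ge U_*$ means
that the scalars satisfy the dominant energy condition once the vacuum energy
is subtracted.

One mass is the same in every rank. The mixed derivatives
$\partial_t\partial_\psi U$ vanish at a vacuum, so $t$ is a mass eigenstate,
with
\begin{equation}
m_t^2=\frac{\partial_t^2U_*}{2|\xi|^2}=-\frac{2U_*}{d-2}.
\end{equation}
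In AdS of radius $l$ this equals $2(d-1)/l^2$. In a de Sitter vacuum it is
negative.

\section{Conclusions}

We have found the exact consistency conditions for the warped ansatz
(\ref{ans}). On closed manifolds they force the Bergmann-Wagoner form
(\ref{J}) whenever the potential is not constant. With one scalar the coupling
is rational, and its positive values are exactly $2/m$ when $u\ne0$. With two
scalars there are three types of potential, one of them outside the
$G$-structure construction. In all these one-scalar and bi-scalar theories,
every AdS or Minkowski vacuum minimizes the potential globally.

The results have definite limits. The ansatz contains no vector fields and no
derivatives of the scalars. We have not listed all admissible $\omega\le0$,
nor those with $u=0$, nor all coefficients that occur in
(\ref{I})--(\ref{III}). Statement (C) concerns the retained fields. It says
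nothing about the discarded KK modes or the nonlinear turbulent instability
of AdS~\cite{BR}.

Finally, (C) remains open in rank three and higher, and an extension to all
ranks would be a strong statement. The group $SL(3,\mathbb R)$ has
left-invariant metrics of positive scalar curvature~\cite{Milnor}, so the
Scherk-Schwarz potential of its compact quotients is unbounded below. The
extension would therefore exclude left-invariant Einstein metrics on this
group, which is a case of the Alekseevskii conjecture proved by B\"ohm and
Lafuente~\cite{BL}.

\end{document}
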